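\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,parskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\sing}{\operatorname{sing}}
\newenvironment{state}[1]{\par\medskip\noindent\textbf{#1}\ \itshape}{\par\medskip}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1:}\ }{~$\Box$\par\medskip}

\title{A Direct Proof of the Gradient Estimate for the\\ Symmetric Minimal Surface Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix an integer $m\ge2$. This paper concerns the symmetric minimal surface equation (SME)
\[
\operatorname{div}\Bigl(\frac{Du}{v}\Bigr)=\frac{m-1}{uv},\qquad v=\sqrt{1+|Du|^2}, \tag*{1.1}
\]
for positive $C^2$ (hence smooth) functions $u$ on an open set $\Omega\subset\R^n$. Translations and the rescalings $u\mapsto\lambda^{-1}u(\lambda x)$ carry solutions to solutions. Put $N=n+m-1$, $w=1/v$ and $\hat\xi=\xi/|\xi|$, and let
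\[
S=S(u)=\{(x,\xi)\in\Omega\times\R^m:|\xi|=u(x)\},\qquad \nu=w\,(-Du,\hat\xi). \tag*{1.2}
\]
Then $\nu$ is the unit normal of $S$ pointing into $\{|\xi|>u(x)\}$, and 1.1 says that $\operatorname{div}\nu=0$ on $S$. So the symmetric graph $S$ is an $N$-dimensional minimal hypersurface.

\textbf{1.3 Definition.} Following \cite{FS23}, we call $u:\Omega\to[0,\infty)$ a \emph{singular solution} if it is a locally uniform limit of positive solutions on $\Omega$ and the set $\sing u=u^{-1}\{0\}$ is not empty. Positive solutions are also called \emph{regular}.

For regular solutions see \cite{DH90}, \cite{DT18}. Fouladgar and Simon \cite{FS23} constructed many singular solutions (their construction has since been used in \cite{HS26}) and proved the main regularity theorem: regular and singular solutions obey an interior gradient bound depending only on $\sup u$, and $\dim\sing u\le n-2$. Their proof, the only one we know of, begins with a H\"older estimate. It then studies varifold limits by the Schoen--Simon theory \cite{SS81}, excludes tangent cones of multiplicity two by Ilmanen's methods \cite{Ilm96}, establishes a Harnack inequality of Bombieri--Giusti type \cite{BG72} on the remaining cones, and ends with a blow-up.

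We give a proof which needs none of these steps. The gradient bound is obtained by working on one smooth solution, with no compactness argument. Apart from linear elliptic theory, it uses only Simons' identity and the mean value inequality on minimal hypersurfaces.

What has to be excluded is a narrow valley in the graph of $u$, bounded by two nearly vertical walls. We measure the width of the valley by the size of a touching ellipsoid. A short computation (\S4) shows that the square root of this width is superharmonic wherever the curvature is small compared with the reciprocal of the width. The remaining points are controlled by an $L^4$ curvature bound (\S3). The maximum principle then shows that every valley is about as wide as it is high (\S5), and one more test function in 1.1 converts this into the gradient bound (\S6).

That the gap between two minimal sheets is superharmonic, and so cannot open at a linear rate, is the idea behind \cite{Sim87}, \cite{Ilm96} and \cite{FS23}, where it is applied on a limit cone. The two-point method of \S4 is that of Andrews \cite{And12} and Brendle \cite{Bre15}, who use balls. The new points here are the choice of ellipsoid and the way it is combined with the curvature bound.

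The main results are Theorems 6.1 and 7.1, which contain Theorems 8.1 and 9.1 of \cite{FS23}. As in that paper, the dimension bound follows from the gradient bound by dimension reduction, and its measure-theoretic refinement is quoted from the general theory of stationary varifolds. For that last step we use \cite{NV20} in place of \cite{Sim95}.

We assume $n\ge2$, so that $N\ge3$. The case $n=1$ of both theorems follows by adding a dummy variable.

\section{Volume Bounds}

Until the end of \S6, $u$ is a regular solution unless stated otherwise. We write $X=(x,\xi)$, and $B_\rho(\cdot)$ is a ball in $\R^n$ or $\R^{n+m}$ according to its centre. Functions of $x$ are also regarded as functions on $S$, where $u=|\xi|$. The gradient and Laplacian of $S$ are $\nabla$ and $\Delta$. Note that $d\HH^N=u^{m-1}v\,dx\,d\hat\xi$ on $S$, and that $|D\phi|\le v|\nabla\phi|$ for $\phi=\phi(x)$.

For Lipschitz $\zeta$ with compact support in $\Omega$, equation 1.1 gives
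\[
\int_\Omega\Bigl(\frac{Du\cdot D\zeta}{v}+\frac{(m-1)\zeta}{uv}\Bigr)dx=0. \tag*{2.1}
\]
We also use the mean value inequality for minimal hypersurfaces \cite[\S17]{Sim83}. If $p\in S$, $B_\rho(p)\subset\Omega\times\R^m$, and $\phi\ge0$ is a $C^2$ function with $\Delta\phi\ge0$ on $S\cap B_\rho(p)$, then
\[
\int_{S\cap B_\rho(p)}\phi\ \ge\ \omega_N\rho^N\phi(p). \tag*{2.2}
\]
Estimates like the following appear in \cite[\S2, \S5]{FS23}.

\begin{state}{2.3 Lemma.}
If $B_{2\rho}(y)\subset\Omega$ and $s>0$ then, with $C=C(m,n)$,
\[
\int_{B_\rho(y)}\frac{dx}{uv}\le C\rho^{n-1},\qquad
\int_{B_\rho(y)\cap\{u<s\}}v\,dx\le Cs\rho^{n-1}.
\]
In particular $\HH^N(S\cap\{|x-y|<\rho,\ u<s\})\le Cs^m\rho^{n-1}$.
\end{state}

\begin{pf}
Take $\zeta\ge0$ supported in $B_{2\rho}(y)$, equal to $1$ on $B_\rho(y)$, with $\int|D\zeta|\le C\rho^{n-1}$. Then 2.1 gives the first bound. With $\zeta\min\{u,s\}$ in place of $\zeta$ it gives
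\[
\int_{\{u<s\}}\zeta\,\frac{|Du|^2+m-1}{v}\,dx\le s\int|D\zeta|\,dx,
\]
and the integrand on the left is at least $\zeta v$.
\end{pf}

\section{Curvature Bounds}

Let $A$ be the shape operator of $S$, so that $\nabla_e\nu=-Ae$. On any minimal hypersurface we have
\[
\Delta X=0,\qquad \Delta\nu=-|A|^2\nu, \tag*{3.1}
\]
together with Simons' identity and the refined Kato inequality (see \cite{SSY75}):
\[
\tfrac12\Delta|A|^2=|\nabla A|^2-|A|^4,\qquad |\nabla A|^2\ge(1+\tfrac2N)\bigl|\nabla|A|\bigr|^2. \tag*{3.2}
\]
The metric of $S$ is a warped product with fibres the spheres of radius $u$. Hence $\Delta(\phi\hat\xi)=(\Delta\phi-(m-1)u^{-2}\phi)\hat\xi$ for $\phi=\phi(x)$. The last $m$ components of $X$ and $\nu$ are $u\hat\xi$ and $w\hat\xi$, so 3.1 yields
\[
\Delta u=\frac{m-1}{u},\qquad \Delta w+|A|^2w=\frac{m-1}{u^2}\,w. \tag*{3.3}
\]
Also $\nabla u=(0,\hat\xi)-w\nu$, and so $|\nabla u|\le1$. The next lemma is the argument of Schoen, Simon and Yau \cite{SSY75}, with an extra lower order term.

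\begin{state}{3.4 Lemma.}
Let $B_{4\rho}(y)\subset\Omega$, $0<\kappa<1$, and
$Q=S\cap\{|x-y|<\rho,\ \kappa\rho<u<\rho/\kappa\}$. Then, with $C=C(m,n,\kappa)$,
\[
\int_Q\bigl(\rho^{-4}+\rho^{-2}|\nabla\log v|^2+|A|^4\bigr)\le C\rho^{N-4}.
\]
\end{state}

\begin{pf}
Scale so that $\rho=1$. Choose $0\le\zeta\le1$ on $S$ with $\zeta=1$ on $Q$, $|\nabla\zeta|\le C$, and support in $\{|x-y|<2,\ \kappa/2<u<2/\kappa\}$. By 2.3 the support has area at most $C$.

By 3.3, $\Delta\log v=|A|^2+|\nabla\log v|^2-(m-1)u^{-2}$. Multiplying by $\eta^2$, where $\eta$ is Lipschitz with compact support, and integrating by parts, we get
\[
\int_S\bigl(|A|^2\eta^2+|\eta\nabla\log v+\nabla\eta|^2\bigr)=\int_S\bigl(|\nabla\eta|^2+(m-1)u^{-2}\eta^2\bigr).
\]
The choice $\eta=\zeta$ bounds $\int|A|^2\zeta^2$ and $\int|\nabla\log v|^2\zeta^2$. The choice $\eta=|A|\theta$, with $\theta=\zeta^2$, then gives
\[
\int|A|^4\theta^2\le\int\bigl|\nabla|A|\bigr|^2\theta^2+2\int|A|\theta\,\nabla|A|\cdot\nabla\theta+C. \tag{1}
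\]
On the other hand, multiplying 3.2 by $\theta^2$ gives
\[
(1+\tfrac2N)\int\bigl|\nabla|A|\bigr|^2\theta^2\le\int|A|^4\theta^2-2\int|A|\theta\,\nabla|A|\cdot\nabla\theta .
\]
The sum of these two inequalities bounds $\int|\nabla|A||^2\theta^2$. Then (1) and Cauchy's inequality bound $\int|A|^4\theta^2$.
\end{pf}

\section{Touching Ellipsoids}

In this section $S$ can be any embedded minimal hypersurface, with unit normal $\nu$. For $p,q\in S$ write $z=q-p$ and $b=z\cdot\nu(p)$, and define
\[
d(p,q)=\frac{|z|^2+b^2}{2b}\quad\text{if }b>0,\qquad d(p,q)=\infty\quad\text{if }b\le0. \tag*{4.1}
\]
Thus $d(p,q)\ge|q-p|$, and $d(p,q)<h$ exactly when $q$ lies in the open ellipsoid
\[
E_h(p)=\{p+z:\ |z|^2+(z\cdot\nu(p))^2<2h\,z\cdot\nu(p)\}.
\]
This ellipsoid is tangent to $S$ at $p$, lies in $B_h(p)$, and contains the ball of radius $h/2$ centred at $p+\frac h2\nu(p)$.

\begin{state}{4.2 Lemma.}
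There is an absolute constant $\varepsilon_0\in(0,1)$ for which the following holds. Let $\phi$ be a positive $C^2$ function near $p$ such that $\phi^2(p')\le d(p',q')$ for $(p',q')\in S\times S$ near $(p,q)$, with equality at $(p,q)$. Let $\mathbf n$ be the outer unit normal of $E_{d(p,q)}(p)$ at $q$. Then $\mathbf n$ is normal to $S$ at $q$, and if $|A(p)|\,d(p,q)\le\varepsilon_0$ then
\[
\phi^3\Delta\phi\le-\tfrac1{48}\,|\nu(p)-\mathbf n|^2\quad\text{at }p.
\]
\end{state}

\textbf{Remark:} Without the term $b^2$ in 4.1 one has the tangent balls of \cite{And12}, \cite{Bre15}. The inequality for those contains a zeroth order term $|A|^2d$, which is too large for the barrier of \S5 to absorb. Our ellipsoid osculates, at its far pole, the sphere centred at $p$. As a result every curvature term below carries a factor $R$ which vanishes at that pole.

\begin{pf}
Put $h=\phi^2$ and scale so that $h(p)=1$. The function
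\[
Z=\tfrac12|z|^2+\tfrac12b^2-hb
\]
on $S\times S$, where $h$ depends on the first point, has a local minimum $0$ at $(p,q)$. From now on everything is evaluated there, with $\nu=\nu(p)$ and $A=A(p)$.

Choose an orthonormal basis $e_1,\dots,e_N$ of $T_pS$ with $z=\tau e_1+b\nu$, and put $R=1-b$. Then $Z=0$ reads $\tau^2=2bR$, so $0<b\le1$ and $0\le R<1$. Differentiating $Z$ in $q$ shows that the vector
\[
z-R\nu=\tau e_1+(b-R)\nu=\ell\,\mathbf n,\qquad \ell=\sqrt{b^2+R^2}\in[2^{-1/2},1],
\]
is normal to $S$ at $q$. Write $\mathbf n=\sin\vartheta\,e_1+\cos\vartheta\,\nu$. Then
\[
1-\cos\vartheta=\frac{\ell-b+R}{\ell}\le3R,\qquad
\frac{\tau\sin\vartheta}{b}=\frac{2R}{\ell}\le3R,\qquad \frac{\tau^2}{b}=2R. \tag{1}
\]
Differentiating $Z$ in $p$ gives
\[
\nabla h=-\frac\tau b\,(e_1-RAe_1). \tag{2}
\]

The vectors $\bar e_1=\cos\vartheta\,e_1-\sin\vartheta\,\nu$ and $\bar e_i=e_i$ $(i\ge2)$ form an orthonormal basis of $T_qS$. Let $\partial_i$ denote differentiation along the geodesic of $S\times S$ with initial velocity $(e_i,\bar e_i)$, and let $L=\sum_i\partial_i^2$. We have $\partial_iz=\bar e_i-e_i$, and $Lz=0$ by minimality at $p$ and at $q$. With 3.1 this gives
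\begin{gather*}
L(\tfrac12|z|^2)=2(1-\cos\vartheta),\qquad Lb=2(1-\cos\vartheta)A_{11}-|A|^2b,\\
\partial b:=\textstyle\sum_i(\partial_ib)\,e_i=-(\sin\vartheta\,e_1+\tau Ae_1).
\end{gather*}
At a minimum $LZ\ge0$, which means that
\[
b\,\Delta h\le2(1-\cos\vartheta)+|\partial b|^2-2\nabla h\cdot\partial b-R\,Lb .
\]
Insert (2) and the formulas for $\partial b$ and $Lb$. By (1), the terms involving $A$ add up to at most $CR|A|$, with $C$ absolute. Since $b+R=1$ and $2bR=1-\ell^2$, the other terms add up to
\[
2(1-\cos\vartheta)+\sin^2\vartheta-\frac{2\tau\sin\vartheta}{b}
=2-\frac{2(b-R)}{\ell}+\frac{2bR}{\ell^2}-\frac{4R}{\ell}=\Bigl(\frac1\ell-1\Bigr)^2 .
\]
Now $1/\ell-1\le\sqrt2-1$, and also $1/\ell-1\le\sqrt2\,R$ because $\ell\ge b$. So this square is at most $\frac35R$. By (2), $\frac12b|\nabla h|^2\ge R(1-2|A|)$. Therefore, if $\varepsilon_0$ is small enough,
\[
2b\,\Delta\phi=b\bigl(\Delta h-\tfrac12|\nabla h|^2\bigr)\le\bigl(-\tfrac25+C|A|\bigr)R\le-\tfrac14R.
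\]
The lemma follows, since $b\le1$ and $|\nu-\mathbf n|^2=2(1-\cos\vartheta)\le6R$.
\end{pf}

\section{Exterior Balls}

We now show that a bounded solution has no narrow valleys.

\begin{state}{5.1 Theorem.}
Let $M\ge1$, let $u\le M$ be a regular solution on $B_4(y)$, and suppose $t=u(y)\le1/M$. Then $B_t(y)$ contains a ball of radius $ct$ on which $u<2t$, where $c=c(m,n,M)>0$.
\end{state}

\begin{pf}
Take $y=0$. Positive constants $c,C$ depend only on $m,n,M$. Fix $p_0\in S$ with $x=0$, and put
\[
U=S\cap\{|x|<1\},\qquad U_0=S\cap B_{t/2}(p_0),\qquad r=\sqrt{t^2+|X|^2}.
\]
On $U$ we have $\max\{t,u\}\le r\le2M$. On $U_0$ we have $|x|<t/2$, $u>t/2$ and $r\le2t$.

\emph{A barrier.} Using an exponential cut-off in the manner of Korevaar \cite{Kor86}, define on $\overline U$
\[
f=u^{1/4}-\frac{r^{1/4}}{8N}+2M(e^{K\sigma}-1),\qquad \sigma=\frac u{2M}-|x|^2,\quad K=32nM^2 .
\]
Since $\sigma\le-\frac12$ on $\partial U$ and $\sigma\ge0$ on $U_0$,
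\[
f<0\ \text{ on }\partial U,\qquad f\ge\tfrac12t^{1/4}\ \text{ on }U_0. \tag{1}
\]
Since $e^{K\sigma}-1\le Cu$, we have $f\le Cu^{1/4}-r^{1/4}/(8N)$. With 3.1 and 3.3 this gives
\[
u\ge cr\quad\text{and}\quad f+r|\nabla f|+r^2|\Delta f|\le Cr^{1/4}\qquad\text{on }\{f>0\}. \tag{2}
\]
We also claim that
\[
\Delta f\ge-Cw^2\quad\text{on }U. \tag{3}
\]
Indeed $\Delta u^{1/4}\ge\frac1{16}u^{-7/4}$ by 3.3, while $\Delta r^{1/4}\le\frac N4r^{-7/4}\le\frac N4u^{-7/4}$. So the first two terms of $f$ together are subharmonic. Next, $\Delta\sigma\ge-2n$, whence
\[
\Delta e^{K\sigma}\ge Ke^{K\sigma}(K|\nabla\sigma|^2-2n)\ge-C .
\]
The ambient gradient $(-2x,\hat\xi/(2M))$ of $\sigma$ has length at most $3$, so $|\nabla\sigma|\ge\nabla\sigma\cdot\nabla u\ge1/(2M)-3w$. Thus $\Delta e^{K\sigma}\ge0$ wherever $w\le1/(12M)$, and (3) follows.

\emph{A correction for large curvature.} Let $\lambda=\delta t^{1/4}$, where $\delta\in(0,1)$ will be small depending only on $m,n,M$. The constants $c,C$ do not depend on $\delta$. Put
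\[
\psi=\varepsilon_0^{-2}\lambda^4f_+^5|A|^2,\qquad g=(-\Delta\psi)_+ .
\]
The function $g$ is Lipschitz, and $\overline U$ is a compact manifold diffeomorphic to $\overline B_1\times S^{m-1}$. So there is $\Psi\in C^2(\overline U)$ with $-\Delta\Psi=g$ in $U$ and $\Psi=0$ on $\partial U$. By (1) and the maximum principle,
\[
\Psi\ge\psi\ge0,\qquad\Delta\Psi\le0. \tag{4}
\]
We show that $\Psi$ is small at some point of $U_0$. On $\{f>0\}$, by 3.2, Cauchy's inequality and (2),
\begin{align*}
\Delta(f^5|A|^2)&\ge2f^5|\nabla A|^2-2f^5|A|^4-20f^4|\nabla f||A||\nabla A|+|A|^2\Delta f^5\\
&\ge-Cr^{5/4}(|A|^4+r^{-4}).
\end{align*}
Elsewhere $g=0$. Let $s=2^kt\le2M$ with $k\ge0$. By (2), the set $\{f>0,\ s\le r<2s\}$ lies in a set $Q$ as in Lemma 3.4, with $\rho=\min\{2s,1\}$ and $\kappa=\kappa(m,n,M)$. The integral of $|A|^4+r^{-4}$ over it is therefore at most $Cs^{N-4}$. Summing over $k$,
\[
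\int_Ur^{2-N}g\le C\lambda^4\sum_{k\ge0}(2^kt)^{-3/4}\le C\delta^4t^{1/4}.
\]
By 3.1, $-\Delta r^{2-N}\ge N(N-2)t^2r^{-N-2}$. Also the outer normal derivative of $\Psi$ on $\partial U$ is non-positive. So Green's formula gives
\[
c\,t^{-N}\int_{U_0}\Psi\le-\int_U\Psi\,\Delta r^{2-N}\le\int_Ur^{2-N}g\le C\delta^4t^{1/4}.
\]
By 2.2, $\HH^N(U_0)\ge\omega_N(t/2)^N$. In view of (1), for small $\delta$ there is thus a point
\[
p_1\in U_0\quad\text{with}\quad(f-\Psi)(p_1)\ge\tfrac14t^{1/4}. \tag{5}
\]

\emph{The maximum principle.} We claim that, for small $\delta$,
\[
\lambda(f-\Psi)(p)-\sqrt{d(p,q)}\le0\qquad\text{for all }p\in U,\ q\in S. \tag{6}
\]
Suppose instead that the left side has supremum $\mu>0$. At any pair where it is positive, (4) gives $\psi(p)<f(p)$ and $d(p,q)<\lambda^2f(p)^2$. By the definition of $\psi$ and by (2), such a pair satisfies
\[
|A(p)|\,d(p,q)\le\varepsilon_0,\qquad |q-p|\le d(p,q)\le C\delta^2u(p)\le\min\{1,u(p)\}. \tag{7}
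\]
Hence there is a maximizing sequence $(p_j,q_j)$ converging to a pair $(p,q)\in\overline U\times S$. We have $f(p)>0$, so $p\in U$. If $q=p$, Taylor's formula would give $2b_j\le(|A(p_j)|+o(1))|z_j|^2$, and so $\liminf|A(p_j)|\,d(p_j,q_j)\ge1$, contrary to (7). Thus $q\ne p$. As $d(p_j,q_j)$ is bounded, $b>0$ at $(p,q)$, and the supremum is attained there. Lemma 4.2 therefore applies to $\phi=\lambda(f-\Psi)-\mu$.

Since $q$ minimizes $d(p,\cdot)$, the ellipsoid $E_{d(p,q)}(p)$ does not meet $S$. It is connected, lies in $B_4\times\R^m$, and contains $p+s\nu(p)$ for small $s>0$. So it lies in $\{|\xi|>u(x)\}$, and consequently $\mathbf n=-\nu(q)$. By (7), $\hat\xi(p)\cdot\hat\xi(q)\ge0$, so
\[
|\nu(p)-\mathbf n|\ge(\nu(p)+\nu(q))\cdot(0,\hat\xi(p))\ge w(p).
\]
Now (3), (4), Lemma 4.2 and the bound $\phi\le\lambda f\le C\lambda$ give, at $p$,
\[
-C\lambda w^2\le\lambda\Delta f\le\Delta\phi\le-\frac{w^2}{48\phi^3}\le-\frac{c\,w^2}{\lambda^3}.
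\]
As $w>0$ and $\lambda\le\delta$, this is false for small $\delta$. So (6) holds.

By (5) and (6), $d(p_1,q)\ge h:=\delta^2t/16$ for every $q\in S$. As before, it follows that $E_h(p_1)\subset\{|\xi|>u(x)\}$. This ellipsoid lies in $B_t(p_0)$, where $|\xi|<2t$, and it contains a ball of radius $h/2$. The projection of that ball to $\R^n$ has the required properties.
\end{pf}

\section{Gradient Estimates}

\begin{state}{6.1 Theorem.}
Suppose $u$ is a regular or singular solution of the SME on $B_\rho(y)$, $\sup u<M$, and $0<\theta<1$. Then $u$ is Lipschitz on $B_{\theta\rho}(y)$, with
\[
\sup_{B_{\theta\rho}(y)}|Du|\le C(m,n,M/\rho,\theta).
\]
\end{state}

The proof follows the pattern of the classical integral proofs for the minimal surface equation \cite{BDM69}, \cite{Tru72}. Theorem 5.1 allows the test function to be cut off near $\{u=0\}$ at small cost.

\begin{pf}
Lipschitz bounds pass to uniform limits. So, after translating and scaling, it is enough to bound $v(0)$ in terms of $m,n,M$ when $u$ is a regular solution on $B_5$, $u\le M$ and $M\ge1$.

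Replace $u$ by $\lambda^{-1}u(\lambda x)$, where $\lambda=u(0)/M\le1$. This leaves $v(0)$ unchanged and makes $u(0)=M$. We lose the upper bound for $u$, but we keep the scale invariant conclusion of Theorem 5.1:
\[
\begin{gathered}
\text{if $y\in B_1$ and $t=u(y)\le1/M$, then}\\
\text{$u<2t$ on a ball of radius $ct$ in $B_t(y)$.}
\end{gathered}\tag{1}
\]

\emph{A level of small area.} Put
\[
a(s)=\int_{B_1\cap\{s<u<2s\}}v\,dx,\qquad\beta(s)=\HH^n(B_2\cap\{u<s\}).
\]
For $s\le1/(4M)$ take a maximal disjoint family of balls $B_{2s}(y_i)$ with centres in $B_1\cap\{s<u<2s\}$. The balls $B_{4s}(y_i)$ cover this set, and by 2.3 each contributes at most $Cs^n$ to $a(s)$. By (1), each $B_{2s}(y_i)$ contributes at least $cs^n$ to $\beta(4s)$. Hence $a(s)\le C\beta(4s)$.

As in \cite[\S5]{FS23}, the Cauchy--Schwarz inequality and 2.3 give
\[
\beta(s)^2\le Cs\int_{B_2\cap\{u<s\}}\frac{dx}{v}.
\]
By Fubini's theorem and 2.3 again,
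\[
\int_0^{1/(4M)}\Bigl(\frac{a(s)}s\Bigr)^2\frac{ds}s\le C\int_0^\infty\frac{\beta(s)^2}{s^3}\,ds\le C\int_{B_2}\frac{dx}{uv}\le C.
\]
So for each $\eta>0$ there is $s_0=s_0(m,n,M,\eta)>0$ such that
\[
a(s)\le\eta s\quad\text{for some }s\in[s_0,1/(4M)]. \tag{2}
\]

\emph{A set on which $v$ is large.} Let $w_0=w(0)$, and fix $p_0\in S$ with $x=0$. On $S\cap B_{1/2}(p_0)$ we have $\frac12<u<2M$, and the function
\[
\phi=2w_0-w+8w_0|X-p_0|^2
\]
satisfies $\phi\le4w_0$ and $\phi(p_0)=w_0$. Where $\phi>0$ we have $w<4w_0$, and hence $\Delta\phi\ge16Nw_0-4(m-1)w\ge0$ by 3.3. Applying 2.2 to $\phi_+^3$, we get $c_1=c_1(m,n,M)>0$ with
\[
\int_Tv\,dx\ge c_1,\qquad T=B_{1/2}\cap\{\tfrac12<u<2M,\ v>\tfrac14v(0)\}. \tag{3}
\]

\emph{The test function.} We may assume that $L=\log(v(0)/4)\ge1$. Take $s$ as in (2), with $\eta=c_1/(8M)$. Let $\gamma$ vanish outside $(s,2M)$ and be linear on $[s,2s]$ and on $[2s,2M]$, with $\gamma(2s)=1$. Let $\chi=\min\{1,L^{-1}\log v\}$, and let $0\le\zeta\le1$ be a cut-off function for $B_{1/2}$ in $B_1$.

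On $T$ we have $\zeta=\chi=1$, $\gamma'(u)\le-1/(2M)$ and $|Du|^2/v\ge v/2$. The derivative $\gamma'$ is positive only on $(s,2s)$, where it equals $1/s$. So 2.1, with the test function $\zeta\chi\gamma(u)$, gives
\[
\frac1{4M}\int_Tv\,dx\le\frac{a(s)}s+\int_{B_1\cap\{s<u<2M\}}\Bigl(|D\chi|+\frac{C\chi}s\Bigr)dx.
\]
Here $\chi\le v/L$ and $|D\chi|\le v|\nabla\log v|/L$. By Cauchy--Schwarz and Lemma 3.4 (with $\rho=1$, $\kappa=s_0$), the last integral is at most $C/L$, with $C=C(m,n,M)$. Thus (2) and (3) give
\[
\frac{c_1}{4M}\le\frac{c_1}{8M}+\frac CL .
\]
This bounds $L$, and hence $v(0)$.
\end{pf}

\section{$\dim\sing u\le n-2$}

\begin{state}{7.1 Theorem.}
For every singular solution $u$ on $\Omega$, the set $\sing u$ has Hausdorff dimension at most $n-2$. Moreover, for each closed ball $\overline B\subset\Omega$, the compact set $\sing u\cap\overline B$ is $(n-2)$-rectifiable and has finite $\HH^{n-2}$ measure.
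\end{state}

In particular, the finite decomposition in \cite[Theorem 9.1]{FS23} can be taken to have a single piece.

We use two general facts about a stationary integral varifold $V$ of finite mass in $B_2\subset\R^{n+m}$. Call a varifold \emph{$k$-symmetric} if it is a cone invariant under the translations in some $k$-dimensional subspace.

(A) The points of the support at which no tangent cone is $(k+1)$-symmetric form a set of Hausdorff dimension at most $k$. This is the Federer--Almgren dimension reduction; see \cite{Whi97}.

(B) Fix a metric for varifold convergence in $B_1$, and $\varepsilon>0$. Consider the points $p\in B_1$ of the support such that, for every $r\in(0,1)$, the rescaled varifold $r^{-1}(V-p)$ has distance at least $\varepsilon$ in $B_1$ from every $(k+1)$-symmetric integral varifold. These points form a $k$-rectifiable set of finite $\HH^k$ measure \cite[Theorem 1.4]{NV20}.

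Fact (B) is needed only for the second sentence of the theorem.

\begin{pf}[Proof of Theorem 7.1]
Call $u$ a \emph{limit solution} if, on each ball compactly contained in its domain, it is a uniform limit of regular solutions $u_j$. This class contains the singular solutions, and is closed under rescaling and locally uniform convergence.

By Theorem 6.1 the $u_j$ have locally bounded gradients. By interior elliptic estimates \cite[Chapters 6, 13]{GT} they converge smoothly on $\{u>0\}$, so $u$ solves 1.1 there. By 2.3 and Fatou's lemma,
\[
1/u\in L^1_{\mathrm{loc}}. \tag{1}
\]
Let $V(u)$ be the multiplicity one varifold of $S(u)\cap\{\xi\ne0\}$. By (1) its support is $S(u)$. By 2.3, the mass of $V(u_j)$ in $\{|\xi|<s\}$ is locally at most $Cs^m$, and the same then holds for $V(u)$. Hence $V(u_j)\to V(u)$, and $V(u)$ is stationary. The same reasoning shows that $V(u_j)\to V(u)$ whenever limit solutions $u_j$ converge locally uniformly to $u$.

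By covering and scaling, we may assume that $u$ is Lipschitz on $B_3$ and consider only $\sing u\cap B_1$. We claim that, for some $\varepsilon>0$, the set $(\sing u\cap B_1)\times\{0\}$ is contained in the set described in (B), with $V=V(u)$ and $k=n-2$. The theorem then follows from (A) and (B).

If the claim fails, there are $y_j\in\sing u\cap B_1$ and $r_j\in(0,1)$ such that the functions $u_j(x)=r_j^{-1}u(y_j+r_jx)$ have varifolds $V(u_j)$ whose distance from the $(n-1)$-symmetric varifolds tends to $0$. A subsequence converges uniformly on $B_2$ to a Lipschitz limit solution $\bar u$ with $\bar u(0)=0$. In the unit ball, $S(\bar u)$ then coincides with a closed cone $\mathbf C$ which is invariant under an $(n-1)$-dimensional space of translations.

The cone $\mathbf C$ is invariant under $\xi\mapsto-\xi$, and it meets $\{0\}\times\R^m$ only at the origin. If translation by $(x,\xi)$ preserves $\mathbf C$, then so does translation by $(x,-\xi)$, and hence by $(0,2\xi)$. This forces $\xi=0$. So near the origin $\bar u$ is homogeneous of degree one and depends on a single variable; that is, it is linear on each of two half-balls. A linear function cannot satisfy 1.1 where it is positive. Thus $\bar u$ vanishes near the origin, contrary to (1).
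\end{pf}

\end{document}
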